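\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathfrak{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\sw}{\mathsf{sw}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Inverting the zeta map by linear programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rational Dyck path, zeta map, eta map, sweep map, conjugate-area map, linear programming, sorting network}

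\begin{document}

\begin{abstract}
The zeta map sorts the steps of an $(a,b)$-Dyck path $P$ by level. Ceballos, Denton, and Hanusa recovered $P$ from $\zeta(P)$ and a companion path $\eta(P)$. Thomas and Williams then inverted $\zeta$ by an iteration that takes cubic time in the worst case. We show that the levels of $P$ are the unique optimum of an explicit linear program built from $\zeta(P)$, and that its tight constraints trace out $\eta(P)$. This leads to an algorithm that inverts $\zeta$ in time $(a+b)^{3/2}$, up to logarithmic factors, for all coprime $a$ and $b$.

The method inverts every sweep map, modular or not, in time $n^{3/2}\log^{O(1)}(nW)$ on words of length $n$ with letters of size at most $W$. For $a\le b^{1/3-\eps}$ we invert $\zeta$ in linear time.
\end{abstract}

\maketitle

\section{Introduction}

Fix coprime positive integers $a$ and $b$, and write $\DD_{a,b}$ for the set of north-east lattice paths from $(0,0)$ to $(b,a)$ that never pass below the diagonal. The \emph{zeta map} $\zeta:\DD_{a,b}\to\DD_{a,b}$ reorders the steps of a path according to their distance from the diagonal. It carries $\dinv$ to $\area$, which accounts for its role in the theory of $q,t$-Catalan numbers. Armstrong, Loehr, and Warrington \cite{ALW} placed it in the larger family of \emph{sweep maps}.

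Computing $\zeta$ takes one sort, but undoing it is much harder. Bounce paths do so in the Fuss cases $b=ka\pm1$ \cite{Loehr,GM}. For general $a$ and $b$, Ceballos, Denton, and Hanusa \cite[Theorem 6.3]{CDH} reconstructed $P$ from $\zeta(P)$ together with a second path $\eta(P)$. They asked for a concrete description of the \emph{conjugate-area map} $\chi:\zeta(P)\mapsto\eta(P)$.

Thomas and Williams \cite{TW} proved that all sweep maps are bijective. Garsia and Xin \cite{GX1} adapted their algorithm to $\DD_{a,b}$, where it runs in time $O((a+b)\,\area(P))$. This is cubic in the worst case when $a$ and $b$ are comparable, and to our knowledge it is the best general bound to date. Bijectivity has since been extended to rational parking functions by McCammond, Thomas, and Williams \cite{MTW}, and to other tie-breaking orders by Wang, Xin, and Zhang \cite{WXZ}. Linear time inverses are known for Fuss paths \cite{GX2} and for the related $\vec k$-Dyck paths \cite{XZ}. We are guided by the following question.

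\begin{problem}[see \cite{XZ}]\label{prob:linear}
Can the sweep map be inverted in linear time, either in general or on further families of paths?
\end{problem}

Our starting point is that the problem is convex. In Section~\ref{sec:lp} we attach to a path $Q=\zeta(P)$ a linear program with one inequality for each lattice point of the rectangle. Theorem~\ref{thm:lp} says that its unique optimum lists the levels of $P$, and that the tight inequalities draw $\eta(P)$. The second path required in \cite{CDH} is thus read off from the first, and $\chi$ receives a description involving no iteration. The proof is one summation by parts, and it also yields the bijectivity of $\zeta$.

Section~\ref{sec:networks} compresses the program to nearly linear size with a sorting network. In Section~\ref{sec:inverse} we show that the Newton systems of the compressed program are Laplacians of Eulerian directed graphs. This gives our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}): for all coprime $a$ and $b$, both $\zeta^{-1}$ and $\chi$ can be computed in expected time
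\[
(a+b)^{3/2}\log^{O(1)}(a+b),
\]
and deterministically in time $(a+b)^{3/2+o(1)}$.

Section~\ref{sec:sweep} extends the randomized bound to all the sweep maps of \cite{ALW,TW}. The earlier algorithms shift a letter by one level at a time, so their cost is polynomial in the size of the letters. Ours is polynomial in the number of digits. Finally, Section~\ref{sec:thin} answers Problem~\ref{prob:linear} affirmatively for all rectangles with $a\le b^{1/3-\eps}$, whatever the residue of $b$ modulo $a$. We do not reach linear time for every rectangle.

\section{Background and notation}\label{sec:background}

We set $n=a+b$ when discussing Dyck paths, and $[k]=\{1,\dots,k\}$. The norm $\|\cdot\|$ is Euclidean. Running times count operations on real numbers at unit cost, as in \cite{CKK}. Our randomized algorithms are always correct; only their running times are random.

\subsection{Dictionary of notation}
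The following data are attached to $P\in\DD_{a,b}$; see \cite{CDH}.
\begin{itemize}
\item The \emph{level} of the lattice point $(j,i)$ is $bi-aj$. We identify $(b,a)$ with $(0,0)$. By coprimality the $n$ points of $P$ have distinct levels $0=\ell_1<\dots<\ell_n$.
\item The path $\zeta(P)$ lists the steps of $P$ by increasing level of their initial points.
\item The path $\eta(P)$ lists the steps of $P$ by decreasing level of their terminal points.
\item The $n$-cycle $\gamma(P)$ sends $s$ to $t$ when the step of $P$ leaving level $\ell_s$ arrives at level $\ell_t$.
\item The \emph{word} of a path is obtained by writing $b$ for each north step and $-a$ for each east step.
\end{itemize}
With $\gamma=\gamma(P)$, the steps of $P$ are the steps of $\zeta(P)$ in positions $1,\gamma(1),\gamma^2(1),\dots$. Inverting $\zeta$ therefore amounts to finding $\gamma$.

\begin{example}
We borrow the running example of \cite{CDH}, the $(5,8)$-Dyck path $P=NNNENEEENEEEE$. It has
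\begin{align*}
\ell&=(0,5,8,10,12,15,16,17,19,20,22,24,27), & \zeta(P)&=NENENENENEEEE,\\
\gamma&=[3,1,7,2,10,4,12,5,13,6,8,9,11], & \eta(P)&=NNENEENEEENEE.
\end{align*}
\end{example}

\subsection{Swept words}
Most of our arguments use only the following property, a form of the balance condition of \cite{TW,GX1}.

\begin{definition}
A word $w\in\ZZ^n$ with $n\ge2$ is \emph{swept} if there are integers $0=\ell_1<\dots<\ell_n$ and an $n$-cycle $\gamma$ such that
\begin{equation}\label{eq:swept}
\ell_s+w_s=\ell_{\gamma(s)}\qquad\text{for all }s\in[n].
\end{equation}
We write $W=\max|w_s|$ and $h_k=w_1+\dots+w_k$.
\end{definition}

The word of $\zeta(P)$ is swept, with the $\ell$ and $\gamma$ of the dictionary.

\begin{lemma}\label{lem:basic}
A swept word satisfies $h_n=0$, $h_k\ge1$ for $0<k<n$, and $2\ip{w}{\ell}=-\|w\|^2$.
\end{lemma}

\begin{proof}
We have $h_k=\sum_{s\le k}\ell_{\gamma(s)}-\sum_{s\le k}\ell_s$, and an $n$-cycle does not preserve $[k]$ when $0<k<n$. The last claim is the expansion of $\|\ell+w\|^2=\|\ell\|^2$.
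\end{proof}

In particular, $\zeta(P)$ is a Dyck path.

\section{Recovering eta from zeta}\label{sec:lp}

Equation~\eqref{eq:swept} says that $\ell+w$ is a rearrangement of $\ell$. In this section we relax that condition to linear inequalities, and show that one linear objective restores it.

\begin{definition}
Let $Q\in\DD_{a,b}$ have word $w$. For $0\le j\le b$ and $0\le i\le a$, let $S(j,i)\subseteq[n]$ consist of the positions of the first $j$ east steps and the first $i$ north steps of $Q$. The \emph{level program} of $Q$ is to maximize $\ip{w}{x}$ over $x\in\RR^n$, subject to $x_1=0$ and
\begin{equation}\label{eq:point}
\sum_{s\in S(j,i)}x_s-\sum_{s\le i+j}x_s\ \ge\ aj-bi\qquad\text{for all }(j,i).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:lp}
Let $Q=\zeta(P)$. The level program of $Q$ has a unique optimum, namely the increasing list $\ell$ of the levels of $P$. The points $(j,i)$ at which $\ell$ satisfies \eqref{eq:point} with equality are exactly the lattice points of $\eta(P)$, rotated by $180$ degrees.
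\end{theorem}

We derive this from a statement about all swept words.

\begin{lemma}\label{lem:lp}
Let $w$ be swept, with data $(\ell,\gamma)$, and put $S_k=\gamma^{-1}([k])$ for $0\le k\le n$. For $S\subseteq[n]$ consider the inequality
\begin{equation}\label{eq:subset}
\sum_{s\in S}(x_s+w_s)\ \ge\ x_1+\dots+x_{|S|}.
\end{equation}
\begin{enumerate}[(i)]
\item The vector $x=\ell$ satisfies \eqref{eq:subset} for every $S$, with equality exactly when $S=S_{|S|}$.
\item If $x_1=0$ and $x$ satisfies \eqref{eq:subset} for $S_1,\dots,S_{n-1}$, then $\ip{w}{x}\le\ip{w}{\ell}$, with equality only if $x=\ell$.
\end{enumerate}
Consequently $w$ determines $\ell$ and $\gamma$.
\end{lemma}

\begin{proof}
At $x=\ell$ the left side of \eqref{eq:subset} is $\sum_{s\in S}\ell_{\gamma(s)}$. Since $\ell$ is strictly increasing, (i) follows.

For (ii), let $\sigma_k\ge0$ be the slack of \eqref{eq:subset} for $S_k$. Then $\sigma_0=\sigma_n=0$, and
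\begin{equation}\label{eq:slack}
\sigma_k-\sigma_{k-1}=x_s+w_s-x_k\qquad\text{where }\gamma(s)=k.
\end{equation}
Summation by parts, followed by \eqref{eq:swept} and Lemma~\ref{lem:basic}, gives
\begin{align*}
\sum_{k=1}^{n-1}(\ell_{k+1}-\ell_k)\,\sigma_k
&=\ip{\ell}{x}-\ip{\ell+w}{x+w}\\
&=-\ip{w}{x}-\ip{w}{\ell}-\|w\|^2=\ip{w}{\ell}-\ip{w}{x}.
\end{align*}
The left side is nonnegative, and it vanishes only if every $\sigma_k$ does. In that case \eqref{eq:slack} reads $x_s+w_s=x_{\gamma(s)}$, so $x-\ell$ is constant along the cycle $\gamma$. As $x_1=\ell_1$, we get $x=\ell$.

Thus $\ell$ is the unique maximizer of $\ip{w}{x}$ subject to $x_1=0$ and all the inequalities \eqref{eq:subset}. This description involves only $w$, and \eqref{eq:swept} then gives $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Inequality \eqref{eq:point} is \eqref{eq:subset} for $S=S(j,i)$. By \eqref{eq:swept}, $\gamma$ is increasing on the north positions of $Q$ and also on the east positions. Hence each $S_k$ equals some $S(j,i)$, and Lemma~\ref{lem:lp} applies. The set $S_k$ corresponds to the $k$ steps of $P$ with the lowest terminal points. These are the first $k$ steps of the rotated path $\eta(P)$, so $(j,i)$ is the point that this path reaches after $k$ steps.
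\end{proof}

Theorem~\ref{thm:lp} shows that $\zeta$ is injective on the finite set $\DD_{a,b}$, which recovers its bijectivity \cite{TW}. The theorem therefore applies to every path.

\begin{corollary}
For every $Q\in\DD_{a,b}$, the tight inequalities of the level program of $Q$ form a lattice path, and the rotation of this path is $\chi(Q)$.
\end{corollary}

\begin{example}
In the running example, the point $(2,1)$ contributes the inequality $x_4-x_3\ge2$, which is tight at $\ell$. The point $(3,0)$ contributes $x_4+x_6-x_1-x_3\ge15$, which has slack $2$. Accordingly the rotation of $\eta(P)$ begins with $EEN$.
\end{example}

\section{Sorting networks}\label{sec:networks}

The level program has about $ab$ inequalities, too many to write down in the time we are aiming for. This section replaces it by a much smaller program, in the way that Goemans \cite{Goemans} described the permutahedron by a sorting network. Fixed points of comparator networks also appear in the theory of stable marriages \cite{MS}. Throughout this section and the next, $w$ is a swept word and $U=nW$.

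\subsection{States of a network}
A \emph{comparator} $(i,j)$, with $i<j$, puts entries $i$ and $j$ of a vector in increasing order. Batcher \cite{Batcher} constructed a sequence of $O(n\log^2n)$ comparators that sorts every vector in $\RR^n$; it can be listed in time proportional to its length. We append the comparators $(1,2),(2,3),\dots,(n-1,n)$ and call these the \emph{spine}. Let $(i_c,j_c)$, for $c\in[m]$, be the resulting sequence, so that $m=O(n\log^2 n)$. Put $\alpha_c=e_{j_c}-e_{i_c}$, where $e_1,\dots,e_n$ is the standard basis.

\begin{definition}
A \emph{state} is a pair $(x,p)\in\RR^n\times\RR^m$ with $x_1=0$ and $\sum_c p_c\alpha_c=-w$. It determines vectors $z^0,\dots,z^m\in\RR^n$ and $q\in\RR^m$ by
\[
z^0=x+w,\qquad z^c=z^{c-1}+p_c\alpha_c,\qquad q_c=\ip{\alpha_c}{z^{c-1}}+p_c.
\]
Note that $z^m=x$. The state is \emph{positive} if all $p_c,q_c>0$, and \emph{nonnegative} if all $p_c,q_c\ge0$. A \emph{direction} is defined like a state, with $w$ replaced by $0$.
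\end{definition}

In words, comparator $c$ moves an amount $p_c$ from entry $i_c$ to entry $j_c$. It acts as a true comparator exactly when $p_c,q_c\ge0$ and $p_cq_c=0$.

Summing the first $k$ coordinates shows that the condition on $p$ is equivalent to
\begin{equation}\label{eq:cut}
\sum_{c\,:\,i_c\le k<j_c}p_c=h_k\qquad(0<k<n).
\end{equation}
So the numbers $x_2,\dots,x_n$ and the $p_c$ off the spine are $m$ \emph{free coordinates}. From them the rest of $p$, and all of $q$, can be computed in time $O(m)$. Starting from $z^m=x$ we also find
\begin{equation}\label{eq:q}
q_c=x_{j_c}-x_{i_c}-p_c-\sum_{d>c}\ip{\alpha_c}{\alpha_d}p_d,
\qquad\text{so}\qquad |q_c-(x_{j_c}-x_{i_c})|\le2\|p\|_1.
\end{equation}
This holds for directions too. In particular, an error of at most $\eps$ in each free coordinate causes an error of at most $4m^2\eps$ in each $p_c$ and $q_c$.

\begin{lemma}\label{lem:orth}
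Every state satisfies $\ip{p}{q}=\ip{w}{\ell}-\ip{w}{x}$, and every direction satisfies $\ip{\Delta p}{\Delta q}=0$. Hence any two states satisfy
\begin{equation}\label{eq:two}
\ip{p}{q'}+\ip{p'}{q}=\ip{p}{q}+\ip{p'}{q'}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\|\alpha_c\|^2=2$, we have $\|z^c\|^2-\|z^{c-1}\|^2=2p_cq_c$. Summing over $c$ gives $2\ip{p}{q}=\|x\|^2-\|x+w\|^2$. Lemma~\ref{lem:basic} now yields the first claim, and setting $w=0$ yields the second. The difference of two states is a direction, which gives \eqref{eq:two}.
\end{proof}

Running the true comparators on $\ell+w$ produces $\ell$, and so defines the \emph{exact state} $(\ell,p^*)$. The entries being compared are distinct integers. Thus for each $c$ one of $p^*_c,q^*_c$ is zero and the other is at least $1$. We say that $c$ \emph{swaps} if $p^*_c\ge1$. Performing the swaps in order carries position $s$ to position $\gamma(s)$, so it is enough to learn which comparators swap.

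\begin{proposition}\label{prop:small}
A nonnegative state that maximizes $\ip{w}{x}$ has $x=\ell$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:orth} the exact state is a maximizer, and every maximizer has $\ip{p}{q}=0$. All of its comparators are then true ones, so $x$ is the increasing rearrangement of $x+w$. Hence $x$ satisfies every inequality \eqref{eq:subset}, and $x=\ell$ by Lemma~\ref{lem:lp}.
\end{proof}

\subsection{Positive states}
Our algorithm moves through positive states. We need a place to start, bounds along the way, and a rule for stopping.

Define the \emph{initial state} by $x^0_i=3mU(i-1)$, with $p^0_c=1/(2m)$ off the spine. By \eqref{eq:cut} and Lemma~\ref{lem:basic}, $\frac12\le p^0_c\le U$ on the spine. Then \eqref{eq:q} gives $mU\le q^0_c\le 3mnU$ for all $c$. So the initial state is positive, and $T=\max_c p^0_cq^0_c$ is at most $U^{O(1)}$.

\begin{lemma}\label{lem:bounds}
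Suppose a positive state has $1/(20m^2)\le p_cq_c\le2T$ for all $c$. Then every $p_c$ and $q_c$ lies between $U^{-O(1)}$ and $U^{O(1)}$, and $|x_i|\le U^{O(1)}$ for all $i$. The implied constants are absolute.
\end{lemma}

\begin{proof}
By \eqref{eq:two}, $\ip{p}{q^0}+\ip{p^0}{q}\le3mT$. All terms are positive and $p^0_c,q^0_c\ge1/(2m)$, so $p_c,q_c\le6m^2T$. The lower bounds follow from the lower bound on $p_cq_c$. The bound on $x$ follows from \eqref{eq:q} along the spine.
\end{proof}

\begin{lemma}\label{lem:round}
Suppose a positive state has $\tau/2\le p_cq_c\le2\tau$ for all $c$, where $\tau<1/(8m^2)$. Then $c$ swaps if and only if $p_c>q_c$.
\end{lemma}

\begin{proof}
By \eqref{eq:two}, $\ip{p}{q^*}+\ip{p^*}{q}=\ip{p}{q}\le2m\tau$. If $c$ swaps then $p_c^*\ge1$, so $q_c\le2m\tau<1/(4m)$, while $p_c\ge\tau/(2q_c)\ge1/(4m)$. Otherwise $q^*_c\ge1$, and the same argument applies with $p$ and $q$ exchanged.
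\end{proof}

\section{The inverse of the zeta map}\label{sec:inverse}

This section proves our main result.

\begin{theorem}\label{thm:main}
Given a swept word $w\in\ZZ^n$, its cycle $\gamma$ and its levels $\ell$ can be computed in expected time $n^{3/2}\log^{O(1)}(nW)$. If $W\le n^{O(1)}$, they can be computed deterministically in time $n^{3/2+o(1)}$.
\end{theorem}

The cycle $\gamma(P)$ gives $P$. It also gives $\eta(P)$, which consists of the steps of $\zeta(P)$ in positions $\gamma^{-1}(n),\dots,\gamma^{-1}(1)$. So the theorem has the following consequence.

\begin{corollary}\label{cor:main}
For all coprime $a,b$ and all $Q\in\DD_{a,b}$, the paths $\zeta^{-1}(Q)$ and $\chi(Q)$ can be computed in expected time $(a+b)^{3/2}\log^{O(1)}(a+b)$, and deterministically in time $(a+b)^{3/2+o(1)}$.
\end{corollary}

We use the target-following form \cite{JRTV} of the primal-dual interior point method \cite{KMY}, and include its short analysis for completeness. Combining such a method with a Laplacian solver goes back to Daitch and Spielman \cite{DS}. What is special to our problem is Lemma~\ref{lem:laplace}.

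\subsection{Newton steps}
Products of vectors are taken coordinatewise. A \emph{target} is a vector $t\in\RR^m$ with $\tau:=\min_c t_c>0$. A state is \emph{$\eps$-close} to $t$ if it is positive and $\|pq-t\|\le\eps\tau$. The \emph{Newton direction} from a positive state toward $t$ is the direction satisfying
\begin{equation}\label{eq:newton}
q\,\Delta p+p\,\Delta q=f,\qquad\text{where }f=t-pq.
\end{equation}

\begin{lemma}\label{lem:newton}
The Newton direction exists and is unique. If the state is $\frac14$-close to $t$, then $|\Delta p_c|\le p_c/3$ and $|\Delta q_c|\le q_c/3$ for all $c$, and adding the Newton direction gives a state that is $\frac1{24}$-close to $t$.
\end{lemma}

\begin{proof}
Put $A_c=\sqrt{q_c/p_c}\,\Delta p_c$ and $B_c=\sqrt{p_c/q_c}\,\Delta q_c$. These vectors are orthogonal by Lemma~\ref{lem:orth}, so \eqref{eq:newton} implies
\[
\|A\|^2+\|B\|^2=\sum_c\frac{f_c^2}{p_cq_c}.
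\]
For $f=0$ this forces $\Delta p=\Delta q=0$, and then $\Delta x=0$ by \eqref{eq:q} along the spine. Directions form a space of dimension $m$, so \eqref{eq:newton} has exactly one solution for every $f$.

If the state is $\frac14$-close, then $p_cq_c\ge3\tau/4$ and $\|A\|^2+\|B\|^2\le\tau/12$. Hence $(\Delta p_c/p_c)^2=A_c^2/(p_cq_c)\le1/9$, and likewise for $q$. So the new state is positive. Finally, $(p+\Delta p)(q+\Delta q)-t=AB$, and $\|AB\|\le\frac12(\|A\|^2+\|B\|^2)\le\tau/24$.
\end{proof}

\subsection{Newton steps via Eulerian Laplacians}
An \emph{Eulerian Laplacian} is a square matrix $L$ with nonpositive off-diagonal entries whose rows and columns all sum to zero. It is \emph{connected} if its nonzero entries form a strongly connected directed graph. Write $\|y\|_L^2=y^{\top}Ly$, and let $L^+$ be the pseudoinverse.

\begin{theorem}[\cite{CKK,KMP}]\label{thm:solver}
Let $L$ be a connected Eulerian Laplacian with $k$ nonzero entries, let $g$ have coordinate sum zero, and let $0<\eps<\frac12$. With high probability, a vector $\tilde u$ with
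\[
\|\tilde u-L^+g\|_L\le\eps\|L^+g\|_L
\]
can be found in time $O(k\log^{O(1)}k\,\log(1/\eps))$. If the edge weights and the condition number of $L$ are polynomially bounded, one can be found deterministically in time $k^{1+o(1)}\log(1/\eps)$.
\end{theorem}

\begin{lemma}\label{lem:laplace}
Let $t$ be a target with all entries in $[1/(10m^2),T]$. From a state that is $\frac14$-close to $t$, a state that is $\frac1{10}$-close to $t$ can be computed in expected time $m\log^{O(1)}U$. If $W\le n^{O(1)}$, this can be done deterministically in time $m^{1+o(1)}$.
\end{lemma}

\begin{proof}
Let $\Delta z^0,\dots,\Delta z^m$ belong to the Newton direction. Name the two inputs and the two outputs of comparator $c$ by
\[
v_c^-=\Delta z^{c-1}_{i_c},\qquad v_c^+=\Delta z^{c-1}_{j_c},\qquad u_c^-=\Delta z^{c}_{i_c},\qquad u_c^+=\Delta z^{c}_{j_c}.
\]
Because $\Delta z^m=\Delta z^0$, each input equals the output of the cyclically preceding comparator acting on the same position. In this way each of the $2m$ outputs serves as an input exactly once.

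Put $\theta_c=p_c/(p_c+q_c)$ and $\varphi_c=f_c/(p_c+q_c)$. Substituting $\Delta q_c=v_c^+-v_c^-+\Delta p_c$ into \eqref{eq:newton} gives
\begin{equation}\label{eq:dp}
\Delta p_c=\varphi_c+\theta_c(v_c^--v_c^+).
\end{equation}
Since $u_c^\pm=v_c^\pm\pm\Delta p_c$, we obtain
\begin{align*}
u_c^-&=(1-\theta_c)\,v_c^-+\theta_c\,v_c^+-\varphi_c,\\
u_c^+&=\theta_c\,v_c^-+(1-\theta_c)\,v_c^++\varphi_c.
\end{align*}
These equations have the form $u=Mu+g$, where $M$ is doubly stochastic with $4m$ nonzero entries and $g$ has sum zero. Thus $Lu=g$ for the Eulerian Laplacian $L=I-M$. It is connected: the outputs in one position form a directed cycle, and the spine joins consecutive cycles in both directions. So $u-L^+g$ is a constant vector.

Lemma~\ref{lem:bounds} applies to the given state, so the nonzero entries of $M$ are at least some $\beta\ge U^{-O(1)}$. From $\|y\|_L^2=\frac12\sum_{r,s}M_{rs}(y_r-y_s)^2$ and connectivity we get
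\begin{equation}\label{eq:osc}
\max_r y_r-\min_r y_r\le2m\sqrt{2/\beta}\;\|y\|_L .
\end{equation}
Also $\|L^+g\|_L=\|u\|_L\le U^{O(1)}$, because Lemma~\ref{lem:newton} and \eqref{eq:q} bound $\Delta p$, $\Delta q$, and $\Delta x$ by $U^{O(1)}$. Hence, for any constant $C$, Theorem~\ref{thm:solver} with a suitable $\eps=U^{-O(1)}$ gives all differences of entries of $u$ to within $U^{-C}$. By \eqref{eq:dp} and $\Delta x_i=\Delta z^m_i-\Delta z^m_1$, we then know the free coordinates of the Newton direction to within $U^{-C}$.

Add these approximations to the free coordinates of the given state, and recompute $p$ and $q$. The result is exactly a state. Its $p_c$ and $q_c$ are within $4m^2U^{-C}$ of those of the $\frac1{24}$-close state of Lemma~\ref{lem:newton}. That state obeys Lemma~\ref{lem:bounds}, and $\tau\ge1/(10m^2)$. So for a large enough absolute constant $C$, our state is $\frac1{10}$-close to $t$.

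Closeness can be tested in time $O(m)$, so we simply call the randomized solver again if it fails. When $W\le n^{O(1)}$, the weights are polynomially bounded above and below, and \eqref{eq:osc} bounds the condition number. The deterministic solver then applies.
\end{proof}

\subsection{The algorithm}
Let $\kappa=1/(10\lceil\sqrt m\rceil)$. Begin with the initial state and the target $t=p^0q^0$, and proceed as follows.
\begin{enumerate}
\item While $\tau<T$, put $\tau'=\min(T,(1+\kappa)\tau)$, replace each $t_c$ by $\max(t_c,\tau')$, and update the state by Lemma~\ref{lem:laplace}.
\item While $\tau\ge1/(8m^2)$, replace $t$ by $(1-\kappa)t$ and update the state by Lemma~\ref{lem:laplace}.
\item Compose, in order, the transpositions $(i_c\ j_c)$ for which $p_c>q_c$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All targets have entries in $[1/(10m^2),T]$. We claim that the state is $\frac1{10}$-close to the target after every update, as it is at the start. A change of target moves each $t_c$ by at most $\kappa\tau$, and so moves $t$ by at most $\tau/10$ in norm. It leaves the minimum entry at least $9\tau/10$. The old state is therefore $\frac29$-close to the new target, and Lemma~\ref{lem:laplace} restores the claim.

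After step (1) all entries of $t$ are equal. So Lemma~\ref{lem:round} applies after step (2), and step (3) returns $\gamma$. Equation~\eqref{eq:swept} then gives $\ell$. There are $O(\sqrt m\log U)$ updates, and $m=O(n\log^2n)$, which gives both time bounds.
\end{proof}

\begin{remark}\label{rem:tardos}
The dependence on $W$ can be removed at the cost of a larger power of $n$. Tardos \cite{Tardos} solves any linear program with a number of arithmetic operations polynomial in the size of its constraint matrix alone, on numbers of polynomial length. By \eqref{eq:cut} and \eqref{eq:q}, the matrix in Proposition~\ref{prop:small} has entries in $\{0,\pm1,\pm2\}$. So the levels of a swept word can be found in strongly polynomial time.
\end{remark}

\section{General sweep maps}\label{sec:sweep}

Theorem~\ref{thm:main} allows arbitrary integer letters. We use this freedom to remove ties between levels, the Dyck condition, and reduction modulo an integer, all at once.

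\begin{definition}[\cite{TW}]
Let $v=v_1\cdots v_{n-1}$ be a nonempty word with letters in $\{0,\dots,d-1\}$, and let $\lambda_j\in\{0,\dots,d-1\}$ be the residue of $v_1+\dots+v_j$ modulo $d$. The \emph{modular sweep map} sends $v$ to the word $\sw_d(v)$ that lists the letters $v_j$ in decreasing lexicographic order of $(\lambda_j,j)$.
\end{definition}

\begin{theorem}\label{thm:modular}
From $u=\sw_d(v)$ one can compute $v$, and the permutation that sorts it, in expected time $n^{3/2}\log^{O(1)}(nd)$.
\end{theorem}

\begin{proof}
Put $D=nd$ and $y_i=nu_i+1$ for $i<n$. Choose $y_n\in[0,D)$ so that $y_1+\dots+y_n=sD$ for an integer $s$. All the $y_i$ lie in $[0,D)$. We claim that the word
\[
w=(y_1+D,\ \dots,\ y_n+D,\ \underbrace{-D,\dots,-D}_{n-s},\ \underbrace{-2D,\dots,-2D}_{s})
\]
is swept, and that its cycle reveals $v$.

Set $\lambda_0=0$ and $\rho_j=D-1-(n\lambda_j+j)$ for $0\le j<n$. These are distinct integers in $[0,D)$; call them $r_1<\dots<r_n$ when sorted. Then $r_n=\rho_0$, and for $j\ge1$ we have $r_i=\rho_j$ exactly when $v_j$ is placed in position $i$ of $u$. Let $\pi$ be the $n$-cycle for which $r_i=\rho_j$ implies $r_{\pi(i)}=\rho_{j-1}$, the index $j-1$ being read modulo $n$.

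For $j\ge1$ we have $\rho_{j-1}-\rho_j\equiv nv_j+1\pmod D$. Thus $r_i+y_i\equiv r_{\pi(i)}\pmod D$ for $i<n$, and summing shows that this holds for $i=n$ too. So $r_i+y_i$ is either $r_{\pi(i)}$ or $r_{\pi(i)}+D$. Summing again, the second case occurs exactly $s$ times. The numbers $r_i+y_i$ are distinct; if $r'_1<\dots<r'_n$ is their sorted list, then the second case accounts for the last $s$ of them.

Attach to the letters of $w$ the strictly increasing levels
\[
r_1,\ \dots,\ r_n,\ r'_1+D,\ \dots,\ r'_n+D.
\]
The $i$th letter leads from $r_i$ to the level $r_i+y_i+D$ in the second half, and the letter there leads to $r_{\pi(i)}$. After subtracting $r_1$ from all levels, we see that $w$ is swept by a $2n$-cycle $\gamma$ with $\gamma^2=\pi$ on $[n]$. Theorem~\ref{thm:main} finds $\gamma$, and $v_{n-j}$ is the letter in position $\pi^j(n)$ of $u$.
\end{proof}

\begin{example}
Take $d=3$ and $u=121$. Then $w=(17,21,17,17,-12,-12,-24,-24)$, with levels $(0,3,5,10,17,22,24,27)$. We find $\pi=[3,1,4,2]$, so $v=u_3u_1u_2=112$.
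\end{example}

The sweep map of \cite{ALW} acts on arbitrary words whose letters carry integer weights. The level of a letter is the sum of the weights up to and including it. The map lists the letters of level $-1,-2,\dots$ and then those of level $\dots,2,1,0$, each level from right to left. If the weights have absolute value at most $W$, this is the order used by $\sw_d$ for $d=2nW$, a reduction due to \cite{TW}.

\begin{corollary}\label{cor:sweep}
The sweep map on words of length $n$, with integer weights of absolute value at most $W\ge1$, can be inverted in expected time $n^{3/2}\log^{O(1)}(nW)$.
\end{corollary}

This covers rectangles with $\gcd(a,b)>1$, and paths that cross the diagonal. Remark~\ref{rem:tardos} applies to these maps as well.

\section{Thin rectangles}\label{sec:thin}

We return to $\DD_{a,b}$ with $a<b$. The case $a>b$ is equivalent: reversing and negating a swept word gives a swept word with levels $\ell_n-\ell_{n+1-s}$, and this exchanges $a$ and $b$. When $a$ is small, it pays to search only for the initial levels of the north steps.

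\begin{theorem}\label{thm:thin}
For $Q\in\DD_{a,b}$, the path $\zeta^{-1}(Q)$ can be computed in expected time
\[
O(b)+a^3\log^{O(1)}b.
\]
For each fixed $\eps>0$, this is $O(a+b)$ whenever $a\le b^{1/3-\eps}$.
\end{theorem}

\subsection{The token map}
Let $0=x^*_1<\dots<x^*_a\le ab$ be the initial levels of the north steps of $P=\zeta^{-1}(Q)$. The residue of $x_i^*$ modulo $a$ gives the row of the step, and its value then gives the column. So $P$ can be written down from $x^*$ in time $O(b)$.

The next map is a variant of the action of parking words in \cite{MTW}. Its contraction property, and the use of convexity to get a unique fixed point, come from that paper.

\begin{definition}
For $x\in\RR^a$, place tokens on the real line at $x_1+b,\dots,x_a+b$, and read $Q$ from its last step to its first. At an east step, lower the highest token by $a$. At the $i$th north step of $Q$, remove the highest token and record its position as $G(x)_i$. This defines the \emph{token map} $G:\RR^a\to\RR^a$.
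\end{definition}

A token is always available, because $Q$ begins with a north step.

\begin{example}
In the running example $x^*=(0,8,12,16,19)$, so the tokens start at $8,16,20,24,27$. The last four east steps of $Q$ bring them to $8,15,16,17,19$. The remaining steps record $19,16,12,8,0$ in turn.
\end{example}

\begin{lemma}\label{lem:token}
The token map has the following properties.
\begin{enumerate}[(i)]
\item $\|G(x)-G(y)\|\le\|x-y\|$ for all $x$ and $y$.
\item $G(x^*)=x^*$.
\item If $\|G(x)-x\|\le1/(3a)$, then $x^*_i$ is the integer nearest to $x_i-x_1$ for every $i$.
\item Once the run lengths of $Q$ are known, $G(x)$ can be evaluated in time $a^2\log^{O(1)}b$ for $\|x\|\le b^{O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $G$ is a composition of translations and of sortings of initial segments of the coordinates. Sorting does not increase Euclidean distances, by the rearrangement inequality.

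(ii) Put a walker at the terminal point of each north step of $P$, and let it follow $P$ east until the next north step. Every level of $P$ is visited by exactly one walker, and each walker meets its levels in decreasing order. The $k$th step of $Q$ is the step of $P$ leaving level $\ell_k$. By downward induction on $k$, the tokens follow the walkers, and the highest token is at $\ell_k$ when the $k$th step is read. So the recorded positions are the $x_i^*$.

(iii) Following the tokens, we can write $G(x)_i=x_{\pi(i)}+d_i$ for a permutation $\pi$ and integers $d_i\equiv b\pmod a$. The hypothesis gives $\|G(x)-x\|_1\le\frac13$. On a cycle $C$ of $\pi$, the integer $\sum_{i\in C}d_i=\sum_{i\in C}(G(x)_i-x_i)$ must therefore vanish. Then $a$ divides $b|C|$, so $\pi$ is a single cycle.

Hence there is an integer vector $y$ with $y_1=0$ and $y_i=y_{\pi(i)}+d_i$, and its entries are distinct modulo $a$. The vector $e=x-y$ satisfies $e_{\pi(i)}-e_i=G(x)_i-x_i$, so any two of its entries differ by at most $\frac13$. The tokens for $y$ always occupy distinct integers. By induction on the steps, the same token is highest for $x$ as for $y$ throughout. Thus $G(y)=y$, and $|x_i-x_1-y_i|\le\frac13$.

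It remains to see that $y=x^*$. If $x$ is an exact fixed point then $e$ is constant, so every fixed point with first coordinate $0$ is integral. By (i) and the equality case of the triangle inequality, $G$ fixes the whole segment from $x^*$ to $y$. All points of this segment are then integral, so $y=x^*$.

(iv) There are at most $a$ runs of east steps. Consider a run of length $r$, acting on tokens at $z_1,\dots,z_s$ with maximum $z$. For an integer $k\ge0$, all tokens are first at or below $z-ka$ after
\[
c(k)=\sum_j\max\bigl(0,\ k+\lceil(z_j-z)/a\rceil\bigr)
\]
steps, the $j$th summand being the number of moves made by the $j$th token. We have $c(0)=0$ and $1\le c(k+1)-c(k)\le a$. Find the largest $k$ with $c(k)\le r$ by binary search, and make these $c(k)$ moves at once. Fewer than $a$ steps remain, and we perform them using a heap. The run costs $a\log^{O(1)}b$.
\end{proof}

\subsection{Finding the fixed point}
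We use the cutting plane method of Jiang, Lee, Song, and Wong. A \emph{separation oracle} for a convex set $K$ answers a query $x$ either by confirming that $x\in K$, or by giving a hyperplane that separates $x$ from $K$.

\begin{theorem}[\cite{JLSW}]\label{thm:cutting}
Let $K\subset\RR^a$ be convex, lie in a given box of radius $R$, and contain a ball of radius $\rho$. With high probability, a point of $K$ can be found using $O(a\log(aR/\rho))$ calls to a separation oracle and $O(a^3\log(aR/\rho))$ further operations.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Read off the run lengths of $Q$ in time $O(b)$. Let $K$ be the ball of radius $\rho=1/(12a)$ around the unknown point $x^*$, and take $R=ab+1$. A query outside the box is answered with a face of the box. At any other query $x$, compute $g=G(x)-x$.

If $\|g\|\le1/(3a)$, we stop and obtain $x^*$ from Lemma~\ref{lem:token}(iii). Otherwise, parts (i) and (ii) of that lemma give $\|x+g-x^*\|\le\|x-x^*\|$, that is, $\ip{g}{x^*-x}\ge\frac12\|g\|^2$. Every $y\in K$ then satisfies
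\[
\ip{g}{y-x}\ge\|g\|\bigl(\tfrac12\|g\|-\rho\bigr)>0,
\]
so $g$ separates $x$ from $K$. In particular every point of $K$ triggers the stopping rule.

Thus a successful run of the method in Theorem~\ref{thm:cutting} yields $x^*$, and an unsuccessful run can be repeated. Each run makes $O(a\log b)$ queries. By Lemma~\ref{lem:token}(iv), the expected cost of finding $x^*$ is $a^3\log^{O(1)}b$. Writing down $P$ takes a further $O(b)$.
\end{proof}

\begin{remark}
Problem~\ref{prob:linear} remains open for general rectangles, and we know of no superlinear lower bound. In Theorem~\ref{thm:main} a single update already takes nearly linear time. Apart from logarithms, the whole gap is the factor $\sqrt m$ in the number of updates.
\end{remark}

\end{document}
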